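\documentclass[11pt,a4paper]{article}
\usepackage[top=1in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand*{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\hgt}{ht}

\title{Intersections of parabolic subgroups of large-type\\ Artin groups via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
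We give an elementary proof of the theorem of Cumplido, Martin and Vaskou that the parabolic subgroups of a large-type Artin group are closed under arbitrary intersections and form a lattice. An element common to two parabolic subgroups is encoded by a labelled graph on the sphere, and a single application of Euler's formula replaces both systolic geometry and Garside theory. The proof also identifies the intersection: $A_X\cap gA_Yg^{-1}$ is a parabolic subgroup on at most one generator unless $g\in A_XA_Y$.

\medskip
{\footnotesize\noindent\emph{Key words.} Artin groups; parabolic subgroups; pictures.}
\end{abstract}

\section{Introduction}

Fix a finite set $S$ and numbers $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for $s\neq t$ in $S$. These data define the \textbf{Artin group}
$$A_S=\langle S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for } m_{st}<\infty\rangle,$$
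which has \textbf{large type} if every $m_{st}$ is at least $3$. We write $A_X$ for the subgroup generated by $X\subseteq S$. The conjugates of the subgroups $A_X$ are called \textbf{parabolic}. By a theorem of \citet{Lek} one has $A_X\cap A_Y=A_{X\cap Y}$, and it is natural to ask what happens after conjugation:

\begin{question*}
Is every intersection of parabolic subgroups parabolic?
\end{question*}

\citet{CGGW} gave a positive answer in spherical type by Garside theory, and \citet{MW} treated spherical parabolic subgroups in type FC. The large-type case is the main theorem of \citet*{CMV}:

\begin{theoremalph}[Cumplido--Martin--Vaskou]\label{thmA}
In an Artin group of large type, the intersection of any family of parabolic subgroups is parabolic. The parabolic subgroups, ordered by inclusion, form a lattice.
\end{theoremalph}

\citet{Blufstein} extended their method to $(2,2)$-free two-dimensional Artin groups. A recent preprint of \citet{OpenAI} answers the question for all Artin groups, by means of a categorical action built from Temperley--Lieb--Jones categories and a harmonic height function.

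\medskip

Our purpose is to give a short and elementary proof of Theorem~\ref{thmA}. We deduce it from a more precise statement:

\begin{theoremalph}\label{thmB}
Let $A_S$ be of large type, let $X,Y\subseteq S$ and let $g\in A_S$. Then
$$A_X\cap gA_Yg^{-1}=xA_Zx^{-1}$$
for some $x\in A_X$ and $Z\subseteq X$, where $Z=X\cap Y$ if $g\in A_XA_Y$, and $|Z|\leq 1$ otherwise.
\end{theoremalph}

The idea is the following. A non-trivial element of $A_X\cap gA_Yg^{-1}$ gives a labelled graph on the sphere with two special vertices, one for each subgroup. Once this graph is simplified, the large-type condition forces all other vertices to have degree at least $6$, which Euler's formula forbids. The only ways out are that $g\in A_XA_Y$, or that the graph splits at a vertex into two smaller graphs. The latter reduces the problem to groups on two generators.

For comparison, \citet{CMV} use complexes of groups to build a complex of dimension $|S|-1$, and show by induction on $|S|$ that it is systolic. They rely on the local-to-global theorem, the convexity of balls and the projection lemma of \citet{JS}. A second induction on $|S|$, whose base case is taken from the spherical-type theory, then gives the theorem. The proof below needs none of this. It quotes one result on Artin groups, van der Lek's theorem, on which their proof also depends. Its other inputs are van Kampen's lemma, Euler's formula and the Bass--Serre tree of a free product. It does not recover the systolicity of their complex.

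\medskip

The technique has a long history. \citet{AS} had the idea of treating all relations on two generators as relators and counting their syllables; they and \citet{Appel} used it in annular diagrams to solve the conjugacy problem. Related arguments appear in \citet{Pride} and in the work of Gersten and Stallings \citep{Stallings}. The closest one is due to \citet[Section~3]{CL}, who use minimal disc pictures to intersect \emph{unconjugated} standard subgroups in a more general setting. Theorem~\ref{thmB} has the same shape as a theorem of \citet{Collins} on Magnus subgroups of one-relator groups, which \citet{HS} generalise using annular pictures. Finally, Proposition~\ref{prop:chain} is a variant of the fixed-path property isolated by \citet{CMV}. What we add is a direct proof of it, in which each parabolic subgroup is a single vertex of the picture. The resulting path only passes through cosets of rank at most two, and this removes the induction on $|S|$.

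\medskip

Section~\ref{sec:prelim} contains two computations in groups on two generators. Section~\ref{sec:pictures} contains the planar argument, and Section~\ref{sec:intersection} proves Theorems~\ref{thmA} and~\ref{thmB}. In Section~\ref{sec:applications} we read off from Theorem~\ref{thmB} some known results on normalisers and conjugacy.

\section{Standard cosets and dihedral subgroups}\label{sec:prelim}

This section gathers the algebraic facts that we need. From now on $A_S$ has large type. The \textbf{height} is the homomorphism $\hgt\colon A_S\to\mathbb Z$ sending each generator to $1$.

\begin{theorem}[\citealp{Lek}]\label{thm:lek}
For all $X,Y\subseteq S$, the subgroup $A_X$ is the Artin group defined by $(m_{st})_{s,t\in X}$, and $A_X\cap A_Y=A_{X\cap Y}$.
\end{theorem}

A \textbf{standard coset} of \textbf{rank} $|X|$ is a set $C=gA_X$. Its stabiliser under left multiplication is $\Stab(C)=gA_Xg^{-1}$. By Theorem~\ref{thm:lek}, $A_Z\subseteq A_X$ only if $Z\subseteq X$, so the rank is well defined and drops under strict inclusion. Two standard cosets that meet can be written $C=gA_X$ and $D=gA_Y$, and then
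\begin{equation}\label{eq:meet}
C\cap D=gA_{X\cap Y},\qquad \Stab(C)\cap\Stab(D)=\Stab(C\cap D).
\end{equation}

The next two lemmas are known, the first being a special case of \citep[Lemma~6]{AS}. We include proofs. A \textbf{switch} of a word is a position, in the word read cyclically, between two letters involving different generators.

\begin{lemma}\label{lem:six}
Let $w$ be a word involving at most two generators and representing $1$ in $A_S$. If $w$ has fewer than six switches, then it is freely trivial.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:lek} we may work in the Artin group on the generators involved. There is nothing to prove if it is free, so assume that $w$ involves $s$ and $t$, with $3\leq m=m_{st}<\infty$. Put $\lambda=2\cos(\pi/m)\neq0$ and consider the following matrices from the Hecke group:
$$\sigma=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix},\qquad
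J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Conjugation by $J$ exchanges $\sigma$ and $\tau$, and $\sigma J$ has eigenvalues $e^{\pm i\pi/m}$. Hence
$$(\underbrace{\sigma\tau\sigma\cdots}_{m})J^m=(\sigma J)^m=-I=(\tau J)^m=(\underbrace{\tau\sigma\tau\cdots}_{m})J^m,$$
and $s\mapsto\sigma$, $t\mapsto\tau$ defines a representation.

The number of switches of $w$ is even, hence at most four. So a cyclic permutation of $w$ is freely equal to $s^at^bs^{-c}t^{-d}$ for some integers $a,b,c,d$, and
$$\begin{pmatrix}1-ab\lambda^2&a\lambda\\-b\lambda&1\end{pmatrix}=\sigma^a\tau^b=\tau^d\sigma^c=\begin{pmatrix}1&c\lambda\\-d\lambda&1-cd\lambda^2\end{pmatrix}.$$
Thus $a=c$, $b=d$ and $ab=0$, so $w$ is freely trivial.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $T=\{s,t\}\subseteq S$ with $s\neq t$, and let each of $r,r'\in A_T$ be conjugate in $A_T$ to $s$ or $t$. If $r^n=(r')^n$ for some $n\neq0$, then $r=r'$.
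\end{lemma}

\begin{proof}
Let $B=A_T\rtimes\langle j\rangle$, where $j$ has order two and exchanges $s$ and $t$. Put $x=sj$, so that $s=xj$ and $t=jx$. Let $z=x^{m_{st}}$, or $z=1$ if $m_{st}=\infty$. The Artin relation says exactly that $j$ commutes with $z$. So $z$ is central, and $B/\langle z\rangle$ is the free product of the non-trivial cyclic groups generated by $x$ and by $j$.

On the Bass--Serre tree of this free product, $xj$ and $jx$ act as non-trivial translations, hence so do $r$ and $r'$. As $r^n=(r')^n$, they have the same axis and agree on it. Edge stabilisers being trivial, we get $r^{-1}r'\in\langle z\rangle$. The height extends to $B$ by $\hgt(j)=0$. It is injective on $\langle z\rangle$ and vanishes on $r^{-1}r'$, so $r=r'$.
\end{proof}

\section{Pictures on the sphere}\label{sec:pictures}

This section is devoted to the geometric step of the proof.

\begin{definition}
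Let $h\in A_S$. An \textbf{$h$-chain} from $C$ to $D$ is a sequence $C=C_0,C_1,\ldots,C_k=D$ of standard cosets stabilised by $h$, in which consecutive cosets meet and $C_1,\ldots,C_{k-1}$ have rank at most $2$.
\end{definition}

\begin{proposition}\label{prop:chain}
If $h\neq1$ stabilises two standard cosets $C$ and $D$, then there is an $h$-chain from $C$ to $D$.
\end{proposition}

We use pictures, the duals of van Kampen diagrams \citep{Rourke}. All drawings and paths are piecewise linear.

\begin{definition}
A \textbf{picture} $\Pi$ is a finite graph embedded in the oriented sphere. We allow loops, multiple edges, and closed edges, that is, circles without a vertex. Each edge has a label in $S$ and a transverse orientation. A path that avoids the vertices and is transverse to the edges spells a word: crossing an edge labelled $s$ contributes $s$ or $s^{-1}$, according to the orientation. The element of $A_S$ represented by this word is the \textbf{value} of the path. The \textbf{word of a vertex} is the one spelled by a small circle around it. We require the following.
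\begin{itemize}
\item There are two distinct vertices $p$ and $q$, the \textbf{poles}, equipped with subsets $X$ and $Y$ of $S$, their \textbf{types}. The labels at $p$ lie in $X$, and those at $q$ lie in $Y$.
\item The word of every other vertex involves at most two generators and represents $1$ in $A_S$. These vertices are called \textbf{ordinary}.
\end{itemize}
\end{definition}

Moving a path across an edge or an ordinary vertex does not change its value. So the value depends only on the homotopy class of the path, relative to its endpoints, in the complement of the poles. This complement is an annulus.

Choose a base point $o\notin\Pi$ and three \textbf{test paths} starting at $o$: a simple loop that separates the poles and has $p$ on its left, a path ending at $p$, and a path ending at $q$. If their values are $h$, $\alpha$ and $\beta$, we associate to $\Pi$ the triple
$$(h,C,D)=(h,\alpha A_X,\beta A_Y).$$
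A small circle around $p$ generates the fundamental group of the annulus, and paths in this circle have values in $A_X$. The same holds for $q$ and $A_Y$. Therefore the triple does not depend on the test paths, and $h$ stabilises $C$ and $D$. Moving $o$ replaces the triple by a translate $(ghg^{-1},gC,gD)$. We say that $\Pi$ \textbf{represents} all these translates, for $g\in A_S$. Translation does not affect the existence of a chain.

\begin{lemma}\label{lem:exists}
If $h$ stabilises the standard cosets $C$ and $D$, then some picture represents $(h,C,D)$.
\end{lemma}

\begin{proof}
After translating, $C=A_X$ and $D=gA_Y$. Represent $h$, $g^{-1}hg$ and $g$ by words $u$, $u'$ and $w$ over $X$, $Y$ and $S$ respectively, so that $uw=wu'$ in $A_S$. The dual form of van Kampen's lemma gives a labelled graph in a square, with some edges ending on the sides, such that the word of each vertex is a defining relator or its inverse, the left and right sides spell $u$ and $u'$ upwards, and the top and bottom both spell $w$ from left to right. Glue the top to the bottom. Then cap the left and right boundary circles with discs centred at $p$ and $q$, and prolong the edges radially to these centres. With the bottom left corner as base point, the triple is $(h,A_X,gA_Y)$.
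\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Suppose that the proposition fails. By Lemma~\ref{lem:exists}, some picture represents a counterexample $(h,C,D)$. Among all such pictures, for all counterexamples, choose $\Pi$ with the fewest vertices and then with the fewest edges.

No edge joins the two poles. Otherwise, placing $o$ next to that edge shows that $C$ meets $D$, so that $C,D$ is an $h$-chain.

\bigskip\noindent
\emph{Claim 1.} A simple closed curve $c$ that avoids and separates the poles cannot be disjoint from $\Pi$, nor meet $\Pi$ only in a single vertex.

\medskip\noindent
\emph{Proof of Claim 1.} In the first case $h=1$. Suppose that $c\cap\Pi=\{v\}$, and let $T$ be the set of labels at the ordinary vertex $v$, so $|T|\leq2$. Place $o$ on $c$ and translate $(h,C,D)$ accordingly. The parts of $\Pi$ in the two closed discs bounded by $c$ are pictures $\Pi_1$ and $\Pi_2$, with poles $(p,v)$ and $(v,q)$, where $v$ is given the type $T$. Draw the test paths of each in its own disc. For the loop we take $c$ pushed slightly off $v$, which is also a test loop for $\Pi$. For the path to $v$ we take an arc of $c$, which has value $1$. This shows that $\Pi_1$ represents $(h,C,A_T)$ and $\Pi_2$ represents $(h,A_T,D)$. Both have fewer vertices than $\Pi$, so there are $h$-chains from $C$ to $A_T$ and from $A_T$ to $D$. Together they form an $h$-chain from $C$ to $D$, a contradiction.

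\bigskip

In the next three claims we contradict minimality by modifying $\Pi$ in a closed disc or along an edge. This disc or edge contains no pole, except possibly one on its boundary. The test paths can thus be chosen to avoid it, apart from an endpoint at that pole, and the triple is unchanged. We only have to check that the result is a picture.

\bigskip\noindent
\emph{Claim 2.} $\Pi$ is connected, and has neither closed edges nor loops.

\medskip\noindent
\emph{Proof of Claim 2.} If $\Pi$ is disconnected, some simple closed curve disjoint from $\Pi$ has part of $\Pi$ on each side. By Claim~1, one side contains no pole, and we erase everything on that side. So $\Pi$ is connected, and in particular has no closed edges.

Let $e$ be a loop at a vertex $v$. It bounds an open disc $U$ containing no pole. This is clear if $v$ is a pole, and otherwise follows from Claim~1, applied to a curve through $v$ running parallel to $e$. Erase $e$ and everything in $U$, keeping $v$. If $v$ is ordinary, its new word is spelled in $\Pi$ by a curve running just outside $\overline U$. That curve encloses no pole, so it has value $1$. We have obtained a smaller picture.

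\bigskip\noindent
\emph{Claim 3.} If a face of $\Pi$ is a bigon, its two edges have the same label.

\medskip\noindent
\emph{Proof of Claim 3.} Suppose that the labels differ. The two edges join distinct vertices $v$ and $v'$, and as the poles are not adjacent we may assume that $v$ is ordinary. These two labels are then the only ones at $v$, and both occur at $v'$. Contract one of the two edges, $e$, onto $v'$. No new label appears at $v'$. If $v'$ is ordinary, its new word is spelled in $\Pi$ by a curve closely surrounding $e$, which has value $1$. We have obtained a picture with fewer vertices.

\bigskip\noindent
\emph{Claim 4.} The word of every ordinary vertex $v$ has at least six switches.

\medskip\noindent
\emph{Proof of Claim 4.} Otherwise it is freely trivial by Lemma~\ref{lem:six}. A sequence of cancellations pairs off the ends of edges at $v$ without crossings, matching labels and transverse orientations. Delete a small disc around $v$ and join the paired ends by disjoint arcs in that disc. This gives a picture with fewer vertices.

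\bigskip

We now count. Let $N$ be the number of ordinary vertices. Since $\Pi$ is connected and the poles are not adjacent, $N\geq1$. As long as some face is a bigon, erase one of its two edges. The face across that edge absorbs the bigon and, by Claim~3, keeps the same sequence of labels on its sides. So Claim~3 remains true, the graph remains connected, and no vertex loses a switch.

We end with a connected graph on the sphere with $N+2\geq3$ vertices and no loops or bigons. Let it have $E$ edges and $F$ faces. Each face has at least three sides, so $3F\leq2E$, and Euler's formula $(N+2)-E+F=2$ gives
$$2E\leq6N.$$
But the ordinary vertices have degree at least $6$ by Claim~4, and the poles have degree at least $1$. Hence $2E\geq6N+2$, a contradiction.
\end{proof}

\section{Intersection of parabolic subgroups}\label{sec:intersection}

We now derive Theorems~\ref{thmA} and~\ref{thmB}. The cosets $A_X$ and $gA_Y$ meet exactly when $g\in A_XA_Y$, so Theorem~\ref{thmB} is the case $C=A_X$, $D=gA_Y$ of the following:

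\begin{theorem}\label{thm:cosets}
For any standard cosets $C$ and $D$, there is a standard coset $L\subseteq C$ such that
$$\Stab(C)\cap\Stab(D)=\Stab(L).$$
One can take $L=C\cap D$ if $C$ meets $D$, and $L$ of rank at most $1$ otherwise.
\end{theorem}

\begin{proof}
Put $H=\Stab(C)\cap\Stab(D)$. By \eqref{eq:meet} we may assume that $C$ and $D$ are disjoint. If $H$ is trivial, take for $L$ any point of $C$.

Let $h\in H$ be non-trivial. By Proposition~\ref{prop:chain} there is a shortest $h$-chain $C_0,\ldots,C_k$ from $C$ to $D$, and $k\geq2$. Put $L_i=C_{i-1}\cap C_i$ for $1\leq i\leq k$. For $0<i<k$, the coset $C_i$ is contained in neither of its neighbours, as otherwise it could be omitted. So $L_i$ and $L_{i+1}$ are strictly contained in $C_i$, and all of $L_1,\ldots,L_k$ have rank at most $1$. They are stabilised by $h\neq1$, so they have rank exactly $1$:
$$L_i=g_i\langle s_i\rangle,\qquad\Stab(L_i)=\langle r_i\rangle,\qquad\text{where } s_i\in S \text{ and } r_i=g_is_ig_i^{-1}.$$
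Comparing heights gives $h=r_i^{\,n}$ for all $i$, with $n=\hgt(h)$. In particular $n\neq0$.

For $0<i<k$ we have $C_i=g_iA_T$ with $|T|=2$, and $s_i,s_{i+1}\in T$ and $g_i^{-1}g_{i+1}\in A_T$. Lemma~\ref{lem:roots}, applied to $g_i^{-1}r_ig_i$ and $g_i^{-1}r_{i+1}g_i$, gives $r_i=r_{i+1}$. Thus $r_1=r_k$, and this element lies in $H$ by \eqref{eq:meet}.

We have shown that every non-trivial element of $H$ has non-zero height, so the height is injective on $H$. As $r_1\in H$ has height $1$, it follows that $H=\langle r_1\rangle=\Stab(L_1)$.
\end{proof}

The passage to arbitrary families is the usual descent on the rank.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\mathcal P$ be a family of parabolic subgroups. Consider the standard cosets whose stabiliser is an intersection of finitely many members of $\mathcal P$. The coset $A_S$ is one, corresponding to the empty intersection. Choose such a coset $C$ of least rank. For $P\in\mathcal P$, Theorem~\ref{thm:cosets} gives $\Stab(C)\cap P=\Stab(L)$ with $L\subseteq C$, and minimality forces $L=C$. So $\Stab(C)$ lies in every member of $\mathcal P$, and $\bigcap_{P\in\mathcal P}P=\Stab(C)$ is parabolic.

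Consequently two parabolic subgroups have a meet, their intersection, and a join, the intersection of all parabolic subgroups containing both.
\end{proof}

\section{Normalisers and conjugacy stability}\label{sec:applications}

We close with three known results that follow quickly from Theorem~\ref{thmB}. The first two go back to \citet{Godelle}, and the third is \citep[Theorem~C]{CMV}. A subgroup is \textbf{conjugacy stable} if its elements are conjugate in it whenever they are conjugate in the ambient group.

\begin{corollary}
Let $A_S$ be of large type and let $X\subseteq S$.
\begin{enumerate}
\item A parabolic subgroup of $A_S$ contained in $A_X$ is a parabolic subgroup of $A_X$.
\item If $|X|\geq2$, then $A_X$ is its own normaliser.
\item $A_X$ is conjugacy stable if and only if any two generators in $X$ that are conjugate in $A_S$ are conjugate in $A_X$.
\end{enumerate}
\end{corollary}

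\begin{proof}
The first item is the case $gA_Yg^{-1}\subseteq A_X$ of Theorem~\ref{thmB}. For the second, $A_X\cap gA_Xg^{-1}$ is cyclic when $g\notin A_X$, whereas $A_X$ is not, having two distinct elements of height $1$.

In the third item, the condition is clearly necessary. Assume that it holds, and let $h=gh'g^{-1}$ with $h,h'\in A_X\setminus\{1\}$ and $g\notin A_X$. Theorem~\ref{thmB} gives $x,y\in A_X$ and $s,t\in X$ with
$$A_X\cap gA_Xg^{-1}=\langle xsx^{-1}\rangle,\qquad A_X\cap g^{-1}A_Xg=\langle yty^{-1}\rangle.$$
These two groups are conjugate, hence so are their generators of height $1$. So $s$ and $t$ are conjugate in $A_S$, and therefore in $A_X$. The same is then true of $h=xs^nx^{-1}$ and $h'=yt^ny^{-1}$, where $n=\hgt(h)$.
\end{proof}

Two generators of an Artin group are conjugate exactly when they are joined by a sequence of generators in which $m_{st}$ is odd for consecutive terms $s,t$. One direction follows from the defining relations and the other from the abelianisation. This turns the third item into the criterion stated by Cumplido, Martin and Vaskou.

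\begin{thebibliography}{99}

\bibitem[Appel(1984)]{Appel}
K.~I. Appel. On Artin groups and Coxeter groups of large type. In \emph{Contributions to group theory}, Contemp. Math. 33, 50--78, 1984.

\bibitem[Appel and Schupp(1983)]{AS}
K.~I. Appel and P.~E. Schupp. Artin groups and infinite Coxeter groups. \emph{Invent. Math.} 72, 201--220, 1983.

\bibitem[Blufstein(2022)]{Blufstein}
M.~A. Blufstein. Parabolic subgroups of two-dimensional Artin groups and systolic-by-function complexes. \emph{Bull. Lond. Math. Soc.} 54, 2022. arXiv:2108.04929.

\bibitem[Collins(2008)]{Collins}
D.~J. Collins. Intersections of conjugates of Magnus subgroups of one-relator groups. In \emph{The Zieschang Gedenkschrift}, Geom. Topol. Monogr. 14, 135--171, 2008.

\bibitem[Cumplido et~al.(2019)]{CGGW}
M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses and B.~Wiest. On parabolic subgroups of Artin--Tits groups of spherical type. \emph{Adv. Math.} 352, 572--610, 2019.

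\bibitem[Cumplido et~al.(2023)Cumplido, Martin and Vaskou]{CMV}
M.~Cumplido, A.~Martin and N.~Vaskou. Parabolic subgroups of large-type Artin groups. \emph{Math. Proc. Cambridge Philos. Soc.} 174, 2023. arXiv:2012.02693.

\bibitem[Cuno and Lehnert(2015)]{CL}
J.~Cuno and J.~Lehnert. The Tits alternative for non-spherical triangles of groups. \emph{Trans. London Math. Soc.} 2, 2015. arXiv:1405.3433.

\bibitem[Godelle(2007)]{Godelle}
E.~Godelle. Artin--Tits groups with CAT(0) Deligne complex. \emph{J. Pure Appl. Algebra} 208, 39--52, 2007.

\bibitem[Howie and Short(2023)]{HS}
J.~Howie and H.~Short. Generalising Collins' theorem. arXiv:2307.15397, 2023.

\bibitem[Januszkiewicz and \'Swi\k{a}tkowski(2006)]{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski. Simplicial nonpositive curvature. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 104, 1--85, 2006.

\bibitem[van der Lek(1983)]{Lek}
H.~van der Lek. \emph{The homotopy type of complex hyperplane complements}. PhD thesis, Nijmegen, 1983.

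\bibitem[Morris-Wright(2021)]{MW}
R.~Morris-Wright. Parabolic subgroups in FC-type Artin groups. \emph{J. Pure Appl. Algebra} 225, 2021. arXiv:1906.07058.

\bibitem[OpenAI(2026)]{OpenAI}
OpenAI. Parabolic intersections in Artin groups. Preprint, 23 September 2026. \texttt{github.com/openai/math}.

\bibitem[Pride(1986)]{Pride}
S.~J. Pride. On Tits' conjecture and other questions concerning Artin and generalized Artin groups. \emph{Invent. Math.} 86, 347--356, 1986.

\bibitem[Rourke(1979)]{Rourke}
C.~P. Rourke. Presentations and the trivial group. In \emph{Topology of low-dimensional manifolds}, Lecture Notes in Math. 722, 134--143, 1979.

\bibitem[Stallings(1991)]{Stallings}
J.~R. Stallings. Non-positively curved triangles of groups. In \emph{Group theory from a geometrical viewpoint}, 491--503. World Scientific, 1991.

\end{thebibliography}

\end{document}
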